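# The Elliptic Billiard: Counting and Breaking Level Crossings

Claude

*Autonomous unpublished manuscript*

## Abstract

The level crossings of the elliptic quantum billiard are studied as exact properties of the spectrum. It is proved that, in any interval of eccentricities, the number of pairs of levels that cross below the energy $E$ is asymptotic to a positive constant times $E^2$. It is then shown that the crossings characterize the ellipse: an analytic deformation of the family preserves all of them if and only if it consists of ellipses. A non-elliptic polynomial deformation with the symmetry of the ellipse breaks the crossings of almost all pairs within each symmetry class. A quartic deformation is given that breaks every crossing, at every energy and eccentricity.

Les croisements de niveaux du billard elliptique sont étudiés de façon exacte. Dans tout intervalle d'excentricités, le nombre de paires de niveaux qui se croisent sous l'énergie $E$ est équivalent à $CE^2$, avec $C>0$. Une déformation analytique conserve tous les croisements si et seulement si elle est formée d'ellipses. Une déformation polynomiale symétrique non elliptique brise ceux de presque toutes les paires d'une même classe, et une déformation quartique explicite les brise tous.

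## 1 Introduction

Two levels of a real Hamiltonian normally meet only if two parameters are adjusted [1]. In integrable systems one parameter seems to be enough, and crossing or repulsion of levels is therefore used as a test of integrability. The test rests on two assertions: integrable systems have many crossings, and the crossings are lost when integrability is destroyed.

For the elliptic billiard even the first assertion was once in doubt. Ayant and Arvieu [2] computed repelling levels where Traiber *et al* [3] found crossings. Van Zon and Ruijgrok [4] explained the crossings by the characteristic curves of the Mathieu equations and confirmed them in an asymptotic approximation. They also noted that a rigorous link between the test and integrability was lacking. Hillairet and Judge [5] proved that the spectrum is simple outside a countable set of eccentricities, and that some sequence of eccentricities tending to one has multiple eigenvalues. We know of no stronger result on the occurrence of exact crossings.

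The second assertion is supported by perturbative and semiclassical studies [6,7], and its connection with classical resonances is a familiar idea. Crossings and commuting partners have also been related for finite matrices [8]. On the classical side much more is known. Symmetric entire perturbations of an ellipse are nonintegrable [9], and rationally integrable billiards near an ellipse are ellipses [10]; see [11,12] for recent progress. These theorems concern caustics and do not decide what happens to an eigenvalue crossing.

In this article we prove both assertions for the ellipse. The results are stated in section 2 and the crossings are counted in section 3. Section 4 reduces the fate of a crossing to one integral. This integral is treated exactly for polynomial deformations in section 5, and asymptotically for all analytic deformations in sections 6 and 7.

## 2 The Billiard and its Deformations

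We put $\hbar^2/2m=1$ and use the coordinates $x=\cosh z\cos\theta$, $y=\sinh z\sin\theta$. The Dirichlet wall is at $z=\zeta$, so its eccentricity is $1/\cosh\zeta$. We write
$$A=\cosh^2\zeta,\qquad M=A-\cos^2\theta,\qquad Q_\zeta=\frac{x^2}{\cosh^2\zeta}+\frac{y^2}{\sinh^2\zeta}-1 .$$
For $\Psi=N(z)\Theta(\theta)$ with energy $k^2$, the separated equations are
$$\Theta''+k^2(\alpha-\cos^2\theta)\,\Theta=0,\tag{1}$$
$$N''+k^2(\cosh^2z-\alpha)\,N=0,\tag{2}$$
where necessarily $0<\alpha<A$. There are two types of solution [13]: $\Theta=ce_n$ with $n\ge0$ and $N'(0)=0$, and $\Theta=se_n$ with $n\geq1$ and $N(0)=0$. In both cases $\zeta$ is the $r$-th positive zero of $N$, for some $r\ge1$.

Each choice of type, $n$ and $r$ gives one *level*, and these exhaust the spectrum. A level is analytic in $\zeta$, because in the $(k^2,k^2\alpha)$-plane the characteristic curves of (1) and (2) have the different slopes $\langle\cos^2\theta\rangle<1<\langle\cosh^2z\rangle$. No two levels coincide identically, by the simplicity theorem of [5] quoted above.

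The reflections in the two axes divide the levels into four classes, determined by the type and by $n$ modulo 2. The *relative parity* of two levels is the behaviour of the product of their eigenfunctions under these reflections. It also takes four values.

Throughout, $J\subset(0,\infty)$ is a compact interval of positive length. The two actions are
$$I(\alpha)=\frac1{2\pi}\int_0^{2\pi}(\alpha-\cos^2\theta)_+^{1/2}d\theta,\qquad R(\alpha,\zeta)=\frac1\pi\int_0^\zeta(\cosh^2z-\alpha)_+^{1/2}dz .$$
With $\gamma=(I,R)$, let $V(J)$ be the volume of the compact set
$$\mathcal A=\{(k\gamma(\alpha,\zeta),k\gamma(\tilde\alpha,\zeta)):\ 0\le k\le1,\ \zeta\in J,\ 0\le\alpha,\tilde\alpha\le\cosh^2\zeta\}\subset\mathbb R^4 .$$

**(A)** *The volume $V(J)$ is positive. The number of unordered pairs of levels that meet at some $\zeta\in J$, with energy at most $E$, is*
$$\big(2V(J)+o(1)\big)E^2 .$$
*Asymptotically, each relative parity accounts for a quarter of these pairs, and the pairs within any one class for a sixteenth.*

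In particular, the eccentricities with a multiple eigenvalue in a given class are dense in $(0,1)$.

A *deformation* is a family of billiards $\Omega_{\zeta,t}$, for small $t$, whose wall is the curve near $Q_\zeta=0$ given by
$$Q_\zeta(x,y)=t\,G(x,y,\zeta,t).\tag{3}$$
Here $G$ is real analytic near the set $Q_\zeta=0$, $\zeta\in J$, $t=0$. The deformation is *elliptic* if all $\Omega_{\zeta,t}$ are ellipses. It is *symmetric* if $G$ is even in $x$ and in $y$, and *polynomial* if $G$ is a polynomial in $x,y$ with coefficients analytic in $\zeta,t$.

A *crossing point* is a point $(\zeta_*,E_*)$ through which $\nu\ge2$ levels pass. For $(\zeta,t)$ near $(\zeta_*,0)$ there are exactly $\nu$ eigenvalues $\mu_i$ near $E_*$, and
$$D(\zeta,t)=\prod_{i<j}(\mu_i-\mu_j)^2$$
is analytic. For fixed $t$, the number of crossings near the point is half the number of real zeros of $D(\cdot,t)$ near $\zeta_*$, counted with multiplicity. Thus a transversal crossing of two levels counts once. By Rouché's theorem this number cannot exceed its value at $t=0$. The point is *broken* if the number is strictly smaller for all sufficiently small $t\ne0$. Otherwise it *persists*.

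**(B)** *All crossing points with $\zeta\in J$ persist if and only if the deformation is elliptic. For any other deformation there is $c>0$ such that, for large $E$, at least $cE$ pairs meet at broken points with $\zeta\in J$ and energy at most $E$. If the deformation is symmetric, these pairs can be found within any prescribed class.*

Since (B) applies to every subinterval, the broken points lie over a dense subset of $J$.

**(C)** *For a non-elliptic polynomial deformation there is a relative parity $\tau$ such that only $o(E^2)$ pairs of relative parity $\tau$ meet at persistent points with $\zeta\in J$ and energy at most $E$. On compact subintervals avoiding a certain finite set, the number is $O(E\log^2E)$. If the deformation is symmetric, this holds for the pairs within each class.*

*For $G=x^4$, every point where two levels of the same class meet is broken. For $G=x^3+y^3+x^3y+x^4$, every crossing point is broken.*

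## 3 Counting the Crossings

Consider $u''+k^2Uu=0$ on a bounded interval where $U$ is smooth, bounded and monotone. Where $U\geq k^{-2}$, the Prüfer angle defined by $\tan\chi=k\sqrt U\,u/u'$ satisfies
$$\chi'=k\sqrt U+\frac{U'}{4U}\sin2\chi .$$
The last term has integral $O(\log(2+k))$. On the rest of the interval, $u$ has $O(1)$ zeros by Sturm comparison. Since $\Theta$ has $2n$ zeros in a period, we obtain, uniformly for $\zeta\in J$,
$$(n,r)=k\,\gamma(\alpha,\zeta)+O(\log(2+k)).\tag{4}$$

As $\alpha$ runs from $0$ to $A$, $I$ increases strictly from zero and $R$ decreases strictly to zero. Hence $\Lambda_\zeta(k\gamma(\alpha,\zeta))=k$ defines a function on the closed quadrant. It is homogeneous of degree one, positive away from the origin, and jointly continuous in $\zeta$ and its argument. The set $\mathcal A$ consists of those $(\mathbf u,\mathbf v)$ for which $\Lambda_\zeta(\mathbf u)=\Lambda_\zeta(\mathbf v)\le1$ at some $\zeta\in J$.

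We represent an ordered pair of levels by the point $(n,r,\tilde n,\tilde r)/\sqrt E$. For two given classes these points have density $E^2/4$. If the levels meet below $E$, then by (4) the point lies within $o(1)$ of $\mathcal A$. There are therefore at most $(V(J)/4+o(1))E^2$ such ordered pairs.

For the lower bound, let $\mathcal A'\subset\mathcal A$ be the relatively open set of $(\mathbf u,\mathbf v)$ with the following property: on some subinterval of $J$ both $\Lambda_\zeta(\mathbf u)$ and $\Lambda_\zeta(\mathbf v)$ are less than one, and their difference has opposite signs at the two ends. By (4), $k=\Lambda_\zeta(n,r)+o(\sqrt E)$ uniformly for $n,r=O(\sqrt E)$. So for large $E$, every pair represented in a fixed compact subset of $\mathcal A'$ crosses below $E$.

The difference $\mathcal A\setminus\mathcal A'$ has volume zero. To see this, fix $\mathbf u\neq0$ and the direction of $\mathbf v$. The meeting condition becomes
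$$\Lambda_\zeta(\mathbf u)/\Lambda_\zeta(\mathbf v/|\mathbf v|)=|\mathbf v| .$$
A function on $J$ takes only countably many values at its local extrema. For all other values of $|\mathbf v|$, both signs of the difference occur arbitrarily near each solution. Such a point of $\mathcal A$ belongs to $\mathcal A'$ unless the least common value of the two $\Lambda$'s is exactly one. That happens at most once on each ray in $\mathbb R^4$.

The count for two given classes is thus $(V(J)/4+o(1))E^2$. Summing over the sixteen choices and dividing by two gives the formula in (A).

Finally,
$$\frac{\Lambda_\zeta(0,1)}{\Lambda_\zeta(1,0)}=\frac{I(A)}{R(0,\zeta)}=\frac12\int_0^{2\pi}\Big(1+\frac{\sin^2\theta}{\sinh^2\zeta}\Big)^{1/2}d\theta$$
is strictly decreasing in $\zeta$. So $\mathcal A'$ is not empty and $V(J)>0$, which completes the proof of (A). We also note that $V(J)\to0$ when $J$ shrinks to a point, since $\mathcal A$ then decreases to a null set.

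## 4 Perturbation of a Crossing

We first remove the part of the deformation that only moves the ellipse. A curve near $Q_\zeta=0$ can be written as
$$(x,y)=\sqrt{1+h(\theta)}\;(\cosh\zeta\cos\theta,\ \sinh\zeta\sin\theta).$$
The two infinitesimal translations, the dilation, the rotation and a change of $\zeta$ alter $h$ by nonzero multiples of
$$\cos\theta,\quad\sin\theta,\quad1,\quad\sin2\theta,\quad M .$$
These form a basis of the space $\mathcal P$ of trigonometric polynomials of degree at most two.

By the implicit function theorem we can therefore make $h$ orthogonal to $\mathcal P$, by a similarity and a reparametrization of $\zeta$. Both are locally unique, analytic in $(\zeta,t)$, and trivial at $t=0$. Neither changes the number of crossings.

After this step the deformation is elliptic exactly when $h\equiv0$. In that case nothing depends on $t$ and all crossing points persist. In every other case there is $l\ge1$ with
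$$h=t^l\rho(\theta,\zeta)+O(t^{l+1}),\tag{5}$$
where $\rho$ is analytic and $\rho(\cdot,\zeta)\notin\mathcal P$ for all but finitely many $\zeta\in J$.

For a symmetric deformation, uniqueness shows that $\rho$ is even and $\pi$-periodic in $\theta$. For a polynomial deformation, the normalized wall still has the form (3) with a polynomial $\tilde G$. Then $h$ differs by $O(t^{l+1})$ from the restriction of $t\tilde G$ to $Q_\zeta=0$, so $\rho$ is a trigonometric polynomial. If the restriction of $G|_{t=0}$ to the ellipse is not in $\mathcal P$, then $l=1$ and $\rho$ equals this restriction modulo $\mathcal P$.

Now let the levels $E_1(\zeta),\dots,E_\nu(\zeta)$ pass through a crossing point. Pulled back to a fixed domain, the Hamiltonians form an analytic self-adjoint family which differs from its value at $t=0$ by $O(t^l)$. We apply the spectral projection of the cluster to the normalized separated eigenfunctions and orthonormalize [14]. The $\mu_i$ are then the eigenvalues of an analytic real symmetric matrix
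$$\mathrm{diag}\big(E_i(\zeta)\big)+t^l\,W(\zeta,t).\tag{6}$$
On the wall $\partial_zQ_\zeta=4M/\sinh2\zeta$, so (5) displaces $z$ by $t^l\rho\sinh2\zeta/4M$ to leading order. Hadamard's formula for a multiple eigenvalue [15] gives, at $(\zeta_*,0)$,
$$W_{ij}=-\frac{\sinh2\zeta}{4}\,N_i'(\zeta)N_j'(\zeta)\int_0^{2\pi}\frac{\rho}{M}\,\Theta_i\Theta_j\,d\theta .\tag{7}$$

The factors $N_i'(\zeta)$ are nonzero. The $\Theta_i$ are different periodic Mathieu functions with the same $k$, because $\Theta$ and $k$ determine $N$. Hence they are orthogonal, and for $i\ne j$ the integral in (7) vanishes when $\rho$ is replaced by $M$. It also vanishes for an infinitesimal similarity, which shifts all the $\mu_i$ equally. So **for $i\ne j$ the integral depends only on $\rho$ modulo $\mathcal P$.**

We claim that *the point is broken if $W_{ij}(\zeta_*,0)\neq0$ for some $i\ne j$.* For $\nu=2$ this is immediate. The gap is at least $2|t^lW_{12}|\ge c|t|^l$ throughout a neighbourhood, so the crossing is avoided in the usual sense.

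For general $\nu$, take a small closed complex disc about $\zeta_*$ in which $D(\cdot,0)$ has no other zero. Suppose the point persists. Then along a sequence of nonzero $t\to0$, all zeros of $D(\cdot,t)$ in the disc are real. For these $t$ the eigenvalues of (6) are simple at nonreal $\zeta$, and they have holomorphic branches near real $\zeta$ by Rellich's theorem [14]. They are therefore holomorphic in the whole disc.

On the boundary circle the $E_i$ are distinct, and we label $\mu_i$ by the nearby $E_i$. Second order perturbation theory gives, uniformly on the circle,
$$\frac{\mu_i-E_i-t^lW_{ii}(\zeta,t)}{t^{2l}}\ \longrightarrow\ T_i(\zeta)=\sum_{j\ne i}\frac{W_{ij}(\zeta,0)^2}{E_i(\zeta)-E_j(\zeta)} .$$
The left side is holomorphic in the disc, so the meromorphic function $T_i$ has no pole at $\zeta_*$. Order the levels so that $E_1>\dots>E_\nu$ for real $\zeta$ just above $\zeta_*$. For each $m<\nu$ the sum
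$$T_1+\dots+T_m=\sum_{i\le m<j}\frac{W_{ij}(\zeta,0)^2}{E_i-E_j}$$
stays bounded as $\zeta\downarrow\zeta_*$. Its terms are nonnegative and their denominators tend to zero. Hence all off-diagonal $W_{ij}(\zeta_*,0)$ vanish, which proves the claim. This is a local relative of the Motzkin–Taussky theorem on Hermitian pencils [16].

## 5 Products of Mathieu Functions

Let $\Theta$ and $\tilde\Theta$ be different periodic solutions of (1), with the same $k>0$ and parameters $\alpha,\tilde\alpha$. Their product $w=\Theta\tilde\Theta$ satisfies a fourth order equation, by a classical device [17]. Put
$$U=k^2\Big(\cos^2\theta-\frac{\alpha+\tilde\alpha}2\Big),\qquad\delta=k^2(\alpha-\tilde\alpha),\qquad Y=\Theta'\tilde\Theta-\Theta\tilde\Theta' .$$
From (1) we get
$$Y'=-\delta w,\qquad w''=2Uw+2\Theta'\tilde\Theta',\qquad(2\Theta'\tilde\Theta')'=2Uw'+\delta Y,$$
and therefore $w''''=(2U'w+4Uw')'-\delta^2w$. Substituting $w=\sum w_de^{id\theta}$ gives
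$$d\big[(d+1)w_{d+2}+(d-1)w_{d-2}\big]=-\Big[X-2(\alpha+\tilde\alpha-1)d^2+\frac{d^4}{k^2}\Big]w_d,\tag{8}$$
where $X=k^2(\alpha-\tilde\alpha)^2$.

By orthogonality $w_0=0$. According to the relative parity, $w$ is a pure cosine or a pure sine series in the harmonics $d_0,d_0+2,\dots$, with $d_0=1$ or $2$. At $d=d_0$ the term $(d-1)w_{d-2}$ vanishes, so (8) yields
$$w_{d_0+2i}=P_i(X)\,w_{d_0}.\tag{9}$$
Here $P_i$ has degree $i$ and a nonzero numerical leading coefficient. Its other coefficients are polynomials in $\alpha+\tilde\alpha$ and $k^{-2}$, and so are bounded over all pairs of levels with $\zeta\in J$. Since $w$ is real and not identically zero, (9) implies
$$w_{d_0}\neq0 .\tag{10}$$
Thus *the lowest harmonic allowed by symmetry and orthogonality is never absent.*

Now let the deformation be polynomial and non-elliptic. Division by $M$ gives $\rho=Mf$ modulo $\mathcal P$, where $f$ is a trigonometric polynomial, not constant in $\theta$, with coefficients analytic in $\zeta$. For two different levels the integral in (7) becomes $\int fw\,d\theta$.

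For $G=x^3+y^3+x^3y+x^4$ we find
$$f=-\cosh^3\!\zeta\,\cos\theta+\sinh^3\!\zeta\,\sin\theta-\cosh^3\!\zeta\sinh\zeta\,\cos\theta\sin\theta-\cosh^4\!\zeta\,\cos^2\theta .$$
For each relative parity exactly one term contributes, and it gives a nonzero multiple of $w_{d_0}$. By (10), every crossing point is broken. For $G=x^4$ only the last term is present, and it couples any two levels of the same class.

In general, take a cosine or sine harmonic of $f$ of the highest degree $d_0+2i$ whose coefficient $c_i(\zeta)$ is not identically zero. Let $\tau$ be its parity. For a symmetric deformation, $\tau$ is the relative parity of two levels of the same class. For a pair of relative parity $\tau$, equations (9) and (10) show that $\int fw\,d\theta$ is a nonzero multiple of
$$c_i(\zeta)P_i(X)+\sum_{j<i}c_j(\zeta)P_j(X).$$
On a compact interval free of zeros of $c_i$, this can vanish only for bounded $X$. At a persistent point we must therefore have $|\alpha-\tilde\alpha|=O(1/k)$.

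Differentiating the action integrals shows that $\partial_\alpha I$ and $\partial_\alpha R$ are $O(\log(2+|\alpha-1|^{-1}))$. With (4) it follows that $n-\tilde n$ and $r-\tilde r$ are $O(\log E)$. There are $O(E)$ choices of $(n,r)$, and hence $O(E\log^2E)$ such pairs.

The finitely many zeros of $c_i$ in $J$ can be covered by intervals with arbitrarily small $V$. Applying (A) to these intervals gives $o(E^2)$ on all of $J$. This proves (C).

## 6 Resonant Caustics

For a general analytic $\rho$ we need a classical fact. Fix $\zeta$. For $1<\alpha\le A$ put $\alpha=\cosh^2z_\alpha$, and define
$$\varphi_\alpha(\theta)=\frac{2\pi}{L}\int_0^\theta\frac{d\theta'}{\sqrt{\alpha-\cos^2\theta'}},\qquad\omega=\frac2L\int_{z_\alpha}^\zeta\frac{dz}{\sqrt{\cosh^2z-\alpha}},$$
where $L$ is chosen so that $\varphi_\alpha(2\pi)=2\pi$. These are the angle variable and the rotation number of the caustic $z=z_\alpha$. We have $\partial_\alpha I=L/4\pi$ and $\omega=-\partial_\alpha R/\partial_\alpha I$. For a real analytic function $g$ on the circle, let
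$$\hat g_p(\alpha)=\int_0^{2\pi}g\,e^{-ip\varphi_\alpha}\,d\varphi_\alpha .$$

*If $\hat g_p(\alpha)=0$ whenever $p\geq1$, $1<\alpha<A$ and $p\omega$ is an integer, then $Mg\in\mathcal P$.*

This is the linearized form of the theorem of Kaloshin and Sorrentino [10], and the idea of studying the angle variable in the complex domain is theirs. We do not claim the statement as new. Since all resonances are available to us, we can give a short direct proof.

We recall the conformal map involved. With modulus $\kappa=\alpha^{-1/2}$ and $u=2K\varphi/\pi$, the inverse of $\varphi_\alpha$ is
$$\xi=e^{i\theta}=\Xi(\varphi)=\frac{\mathrm{cn}\,u+i\kappa'\,\mathrm{sn}\,u}{\mathrm{dn}\,u}.$$
Let $H=\pi K'/2K$. Then $\Xi$ maps the strip $|\mathrm{Im}\,\varphi|<H$, taken modulo $2\pi$, conformally onto the sphere with two slits removed. These are $[-e^{-z_\alpha},e^{-z_\alpha}]$ and its mirror image in the unit circle.

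For $u=v+iK'$ one has $\Xi=\kappa\,\mathrm{cn}\,v/(\mathrm{dn}\,v+\kappa')$. Hence $\Xi(2iH-\varphi)=\Xi(\varphi)$, and $\Xi$ runs along the first slit as $\varphi$ goes from $iH$ to $iH+\pi$. It passes $e^{-\zeta}$ at $iH+\pi\omega$, zero at $iH+\pi/2$, and $-e^{-\zeta}$ at $iH+\pi-\pi\omega$. In particular
$$\frac12-\omega=\frac2L\int_\zeta^\infty\frac{dz}{\sqrt{\cosh^2z-\alpha}}>0,\tag{11}$$
and $\omega\to1/2$ as $\alpha\downarrow1$, because $L\to\infty$. At the other end $\omega(A)=0$, and $\omega\ge c\sqrt{A-\alpha}$ for $\alpha$ near $A$.

**Resonances near the wall.** We first show that $g$, as a function of $\xi$, is holomorphic outside $S=[-e^{-\zeta},e^{-\zeta}]$ and its mirror image. Suppose instead that its largest strip of holomorphy is $|\mathrm{Im}\,\varphi_A|<\sigma$, with $0<\sigma<H(A)$.

On the closure of this strip $A-\cos^2\theta\neq0$. There $\varphi_\alpha$ is holomorphic in $\alpha$ near $A$, and $|\varphi_\alpha-\varphi_A|\le C|\alpha-A|$. For small $\eta>0$, shifting the contour to $\mathrm{Im}\,\varphi_A=-(\sigma-\eta)$ gives
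$$|\hat g_p(\alpha)|\le C_\eta\,e^{-p(\sigma-(C+1)\eta)}\qquad\text{for complex }|\alpha-A|\le\eta .$$
By hypothesis, $\hat g_p$ has at least $c'p\sqrt\eta-1$ zeros in $[A-\eta/2,A)$, with $c'>0$ independent of $p$ and $\eta$. Jensen's inequality gains a factor $1/2$ from each, so
$$|\hat g_p(A)|\le2C_\eta\exp\Big[-p\big(\sigma-(C+1)\eta+c'\sqrt\eta\,\log2\big)\Big].$$
For small $\eta$ the rate of decay exceeds $\sigma$. Since $g$ is real, the same holds for negative $p$. This contradicts the choice of $\sigma$.

**Resonances near the focal segment.** Let $m=2j+1\ge3$, and choose $\alpha=\alpha_j$ with $\omega=j/m$. The function $F=g\circ\Xi$ is holomorphic in $-H<\mathrm{Im}\,\varphi<3H$, apart from two intervals modulo $2\pi$. They have length $\pi/m$ and centres $iH\pm\pi/2$.

Since $\hat g_p(\alpha_j)=0$ for all nonzero multiples $p$ of $m$,
$$\sum_{a=0}^{m-1}F(\varphi+2\pi a/m)=\text{constant}.\tag{12}$$
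This holds below the line $\mathrm{Im}\,\varphi=H$. Because $F(2iH-\varphi)=F(\varphi)$, it holds above the line with the same constant.

As $m$ is odd, the $2m$ translated intervals tile the line and have disjoint interiors. At an interior point of one of them, all terms of (12) but one are holomorphic, so the remaining term extends holomorphically too. The map $\Xi$ is locally invertible on the two original intervals. Hence $g$ extends across the interior of $S$ and, being real on the unit circle, across its mirror image. Only the isolated singularities $\xi=\pm e^{\pm\zeta}$ remain.

**The remaining singularities.** At $\varphi_0=iH+\pi\omega$, the only terms of (12) that can be singular are $F(\varphi)$ and $F(\varphi-2\pi\omega)=F(2\varphi_0-\varphi)$. Their sum is therefore regular. Use the local coordinate $v$ defined by $\xi=e^{-\zeta-v}$. Then
$$\varphi-\varphi_0\ \propto\ \int_\zeta^{\zeta+v}\frac{dz}{\sqrt{\cosh^2z-\alpha}}\ \propto\ v-\beta v^2+\dots,\qquad\beta=\frac{\sinh2\zeta}{4(A-\alpha)} .$$
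Reflection in $\varphi_0$ becomes $\iota_\alpha(v)=-v+2\beta v^2+\dots$, which is holomorphic in $(\alpha,v)$ near $(1,0)$.

The negative Laurent coefficients of $g(v)+g(\iota_\alpha(v))$ are holomorphic in $\alpha$ near 1. They vanish at the points $\alpha_j$, which tend to 1 by (11), so they vanish identically. Differentiating with respect to $\alpha$ shows that $g'(\iota_\alpha(v))\,\partial_\alpha\iota_\alpha(v)$ is regular at $v=0$. The second factor has a zero of order exactly two, so $g$ has at most a simple pole.

The same argument applies to $g(\theta+\pi)$, and reality covers the two mirror points. Since $M$ vanishes at all four points, $Mg$ is holomorphic for $\xi\neq0,\infty$. At $0$ and $\infty$ it has poles of order at most two. Thus $Mg\in\mathcal P$.

## 7 Asymptotic Results

We can now finish the proof of (B). For a non-elliptic deformation put $g=\rho/M$. By (5) and section 6 there are positive integers $p,j$ and a point $(\alpha_0,\zeta_0)$ of the region $1<\alpha<\cosh^2\zeta$, with $\zeta_0$ interior to $J$, at which
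$$p\omega=j,\qquad\hat g_p\ne0 .$$

In this region $s=R/I$ and $\zeta$ are analytic coordinates. We may assume that, at our point, the derivative of $\omega$ with respect to $\zeta$ at fixed $s$ is nonzero. Indeed, $\omega=j/p$ is a regular curve, since $\partial_\zeta\omega>0$ at fixed $\alpha$. If the derivative at fixed $s$ vanished along an arc of this curve, $s$ would be constant on the arc. By analyticity, $\omega$ would then be constant on a whole curve $s=\text{const}$. But that curve is a graph over $1<\alpha<\infty$, and by (11) $\omega$ tends to $1/2$ along it as $\alpha\downarrow1$, while $j/p<1/2$. So a small move along $\omega=j/p$ gives a point with the required property.

We use the Liouville–Green and Airy approximations [18]. Uniformly on compact subsets of the region, levels of either type satisfy
$$n=kI+O(k^{-1}),\qquad r-\tfrac14=kR+O(k^{-1}).\tag{13}$$
With a suitable normalization and $\Phi=k\int_0^\theta\sqrt{\alpha-\cos^2\theta'}\,d\theta'$,
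$$ce_n=\frac{\cos\Phi+O(k^{-1})}{(\alpha-\cos^2\theta)^{1/4}},\qquad se_n=\frac{\sin\Phi+O(k^{-1})}{(\alpha-\cos^2\theta)^{1/4}} .\tag{14}$$

Consider two levels with quantum numbers $(n,r)$ and $(n+p,r-j)$, where $n$ is large and $(r/n,\zeta)$ is near $(s_0,\zeta_0)$. By (4), both have $\alpha$ near $\alpha_0$, so (13) applies. In these directions $\Lambda_\zeta$ is smooth, with gradient $(\omega,1)/(\omega I+R)$. Therefore
$$\tilde k-k=\frac{p\omega-j}{\omega I+R}+O(k^{-1}),$$
with the right side evaluated at $s=r/n$.

Fix a small $\eta>0$. For all $r/n$ in a sufficiently short interval about $s_0$, the main term has opposite signs at $\zeta_0\pm\eta$ and is bounded away from zero there. For large $n$ the two exact levels thus cross between these values of $\zeta$. This produces at least $cE$ crossing pairs below the energy $E$, for any choice of the two types and of $n$ modulo 2.

At such a crossing $k=\tilde k$, and (13) gives $\tilde\alpha-\alpha=4\pi p/kL+O(k^{-2})$. Hence
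$$\tilde\Phi-\Phi=p\varphi_\alpha(\theta)+O(k^{-1}).$$
We insert (14) in the integral of (7). The term with phase $\Phi+\tilde\Phi$ is $O(k^{-1})$ by partial integration, which leaves
$$\int_0^{2\pi}g\,\Theta\tilde\Theta\,d\theta=O(k^{-1})+\frac L{4\pi}\times\begin{cases}\mathrm{Re}\,\hat g_p(\alpha)&\text{for equal types},\\[2pt]-\mathrm{Im}\,\hat g_p(\alpha)&\text{for }\Theta=ce_n,\ \tilde\Theta=se_{n+p}.\end{cases}$$
For at least one choice of types, the main term is bounded away from zero near $(\alpha_0,\zeta_0)$. With that choice, $\eta$ small and $n$ large, section 4 shows that all these crossing points are broken.

For a symmetric deformation, $g$ is even and $\pi$-periodic, so $\hat g_p$ is real and $p$ is even. Both levels can then be taken in any prescribed class. This completes the proof of (B).

## 8 Conclusions

The crossings explained in [4] occur in every interval of eccentricities, and the number of crossing pairs grows as $2V(J)E^2$. The explanation also has a converse. An analytic deformation preserves all crossings only if it consists of ellipses, and a single quartic perturbation of the wall breaks every one of them. For analytic deformations of the elliptic family, the persistence of crossings is therefore an exact test of separability.

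These results have some limits. Statement (A) counts each pair once, however often it crosses, and we have not shown that most crossing points involve only two levels. The range of $t$ in which a point is known to be broken depends on the point. Whether the $o(E^2)$ bound in (C) holds for every non-elliptic analytic deformation remains open.
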